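\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\Lap}{\textnormal{Laplace}}

\begin{document}

\title{A Convolution Identity and the Laplace Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the error bounds of Pike and Ren for Laplace approximation, including
their Berry-Esseen type theorem for geometric sums. The hypotheses are unchanged and the
constants are smaller. In place of a Stein equation, we use an identity among four
distributions which is obtained by multiplying two characteristic functions.
\end{abstract}

\maketitle

\section{Background and Introduction}

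A theorem of R\'enyi says that a sum of a geometric number of positive i.i.d.\ terms with finite
mean is approximately exponential. Pek\"oz and R\"ollin \cite{PeRo} obtained error bounds in this
setting by combining Stein's method with the equilibrium distribution of renewal theory. When the
terms have mean zero and finite variance, the limit is the Laplace distribution \cite{KKP}, and the
corresponding bounds are due to Pike and Ren \cite{PiRe}. The purpose of this note is to derive
their bounds from Taylor's formula and the uniqueness theorem for characteristic functions.

We measure errors by $\sup_{h}\left|\E[h(X)]-\E[h(Y)]\right|$. The supremum over all
$1$-Lipschitz $h$ is the Wasserstein distance $d_{W}(\Law(X),\Law(Y))$, and the supremum over those
which also satisfy $\|h\|_{\infty}\leq1$ is the bounded Lipschitz distance
$d_{BL}(\Law(X),\Law(Y))$. We write $\varphi_{X}(t)=\E[e^{itX}]$. For $b>0$, a random variable
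$W\sim\Lap(0,b)$ has mean zero, variance $2b^{2}$, and density and characteristic function
\[ f_{W}(w)=\frac{1}{2b}e^{-|w|/b},\qquad\varphi_{W}(t)=\frac{1}{1+b^{2}t^{2}}. \]
Suppose that $\E[X]=0$ and $\E[X^{2}]=2b^{2}\in(0,\infty)$. Following \cite{PiRe}, we say that
$X^{L}$ has the \emph{centered equilibrium distribution} for $X$ if
\begin{equation}\label{def}
\E[f(X)]-f(0)=b^{2}\,\E[f''(X^{L})]
\end{equation}
whenever $f$ is twice differentiable and $f,f',f''$ are bounded.

Pike and Ren bound the distance from $X$ to $W$ in terms of $\E|X-X^{L}|$. To do so, they solve a
second order Stein equation by variation of parameters and estimate the solution and three of its
derivatives. Gaunt \cite{Gau} sharpened these estimates and obtained Wasserstein and Kolmogorov
bounds, Slepov \cite{Sle} independently refined the method, and Daly, Gaunt, and Sutcliffe
\cite{DGS} extended it to the asymmetric Laplace distribution. All of these works rely on Stein's
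method. A different approach, taken by D\"obler \cite{Dob1}, is to condition on the number of
summands, quote the Berry-Esseen theorem, and then compare two normal mixtures.

Our argument needs neither a differential equation nor a normal approximation. Both are replaced
by the following identity, which we have not seen in the literature. Its proof, in Section 2, is a
single line of algebra.

\begin{thm}\label{identity}
Let $\E[X]=0$ and $\E[X^{2}]=2b^{2}\in(0,\infty)$, and let $W\sim\Lap(0,b)$ be independent of
$(X,X^{L})$. Then, as measures on $\mathbb{R}$,
\[ \Law(W)+\Law(X^{L}+W)=\Law(X^{L})+\Law(X+W). \]
\end{thm}

In Section 3, we construct $X^{L}$ and integrate a test function against this identity. Writing
\[ c_{b}=1+\min\{1,b^{-1}\}, \]
we obtain

\begin{thm}\label{coupling}
Let $\E[X]=0$ and $\E[X^{2}]=2b^{2}\in(0,\infty)$. For every coupling of $X$ and $X^{L}$,
\[ d_{BL}\left(\Law(X),\Lap(0,b)\right)\leq c_{b}\,\E\left|X-X^{L}\right|. \]
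The same bound holds for $d_{W}$ with $2$ in place of $c_{b}$.
\end{thm}

Section 4 treats sums with a general random number of terms and unequal variances
(Theorem \ref{sums}). In the geometric case, the result is

\begin{thm}\label{geometric}
Let $X_{1},X_{2},\ldots$ be independent with $\E[X_{i}]=0$, $\E[X_{i}^{2}]=2b^{2}>0$, and
$\rho=\sup_{i}\E[|X_{i}|^{3}]<\infty$. Let $p\in(0,1)$, and let $N$ be independent of this sequence
with $\Prob\{N=n\}=p(1-p)^{n-1}$ for $n\geq1$. Then
\[ d_{BL}\left(\Law\left(p^{\frac12}\sum_{i=1}^{N}X_{i}\right),\Lap(0,b)\right)
\leq c_{b}\,p^{\frac12}\left(b\sqrt{2}+\frac{\rho}{6b^{2}}\right). \]
The same bound holds for $d_{W}$ with $2$ in place of $c_{b}$.
\end{thm}

Theorems \ref{coupling}, \ref{geometric}, and \ref{sums} contain Theorems 1.2, 1.3, and 4.3 of
\cite{PiRe} (in the numbering of the arXiv version), which have the larger factor $1+2/b$ in place
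of $c_{b}$. The Wasserstein versions were first stated in this form by Gaunt \cite{Gau}, to our
knowledge. No result of these papers is assumed below, and the proofs do not depend on the remarks.

\section{An Identity for the Laplace Distribution}

Applying \eqref{def} to $\cos(tx)$ and $\sin(tx)$ gives
\begin{equation}\label{cf}
1-\varphi_{X}(t)=b^{2}t^{2}\varphi_{X^{L}}(t),\qquad t\in\mathbb{R},
\end{equation}
a formula also recorded in \cite{DGS}. Since every characteristic function equals $1$ at the origin,
\eqref{cf} determines the law of $X^{L}$.

\begin{proof}[Proof of Theorem \ref{identity}]
We have $1-\varphi_{W}=b^{2}t^{2}\varphi_{W}$, so \eqref{cf} yields
\[ \varphi_{W}\,(1-\varphi_{X})=b^{2}t^{2}\,\varphi_{W}\,\varphi_{X^{L}}
=\varphi_{X^{L}}\,(1-\varphi_{W}). \]
By independence, this says that $\varphi_{W}+\varphi_{X^{L}+W}=\varphi_{X^{L}}+\varphi_{X+W}$. Finite
measures with the same Fourier transform are equal.
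\end{proof}

\section{Centered Equilibrium Couplings}

In \cite{PiRe}, the variable $X^{L}$ is built from the zero bias transformation of \cite{GoRe}, and
its first absolute moment is found by a truncation argument. Both steps can be avoided by reading
\eqref{def} as an averaged Taylor formula. This way of producing distributions is classical; see
\cite[Chapter 12]{Luk}, and see \cite{Dob2} for a version of \eqref{def} in Taylor form.

\begin{lem}\label{exist}
If $\E[X]=0$ and $\E[X^{2}]=2b^{2}\in(0,\infty)$, then $X^{L}$ exists and
$\E|X^{L}|=\E[|X|^{3}]/(6b^{2})$.
\end{lem}

\begin{proof}
Define a Borel measure $\nu$ by
\[ \int g\,d\nu=\frac{1}{b^{2}}\,\E\left[X^{2}\int_{0}^{1}(1-s)\,g(sX)\,ds\right],\qquad g\geq0. \]
Taking $g=1$ shows that $\nu$ is a probability measure. If $f''$ is bounded, then
\begin{equation}\label{taylor}
f(X)-f(0)=Xf'(0)+X^{2}\int_{0}^{1}(1-s)f''(sX)\,ds,
\end{equation}
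and taking expectations gives \eqref{def} for $X^{L}\sim\nu$. The moment formula is the case
$g(x)=|x|$, because $\int_{0}^{1}s(1-s)\,ds=\frac16$.
\end{proof}

We now turn the identity of Section 2 into an error bound.

\begin{proof}[Proof of Theorem \ref{coupling}]
We may assume that $\E|X-X^{L}|<\infty$, so that all expectations below are finite. Let $h$ be
$1$-Lipschitz and set $u(x)=\E[h(x+W)]$. By Theorem \ref{identity},
$\E[h(W)]+\E[u(X^{L})]=\E[h(X^{L})]+\E[u(X)]$, and therefore
\begin{equation}\label{error}
\E[h(X)]-\E[h(W)]=\E\left[h(X)-h(X^{L})\right]-\E\left[u(X)-u(X^{L})\right].
\end{equation}
As an average of translates of $h$, the function $u$ is $1$-Lipschitz. This gives the bound
$2\,\E|X-X^{L}|$ in both metrics. If also $\|h\|_{\infty}\leq1$, then, since $f_{W}$ is absolutely
continuous with $|f_{W}'|=f_{W}/b$ away from the origin,
\[ |u(x)-u(y)|\leq\int\left|f_{W}(w-x)-f_{W}(w-y)\right|dw
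\leq|x-y|\int|f_{W}'(w)|\,dw=\frac{|x-y|}{b}. \]
In this case \eqref{error} also gives the bound $(1+b^{-1})\,\E|X-X^{L}|$.
\end{proof}

\begin{rem*}
The function $u-u(0)$ coincides with the solution of the Stein equation in \cite{PiRe}, and
\eqref{error} is equivalent to the formula at which that method arrives. Theorem \ref{identity}
reaches it directly, so there is no equation to solve and $u$ is never differentiated.
\end{rem*}

\begin{rem*}
We have had no need for the Stein characterization \cite[Theorem 1.1]{PiRe}, but it follows from
the above as well. For $X=W$, equation \eqref{cf} shows that $\nu=\Law(W)$. Formula \eqref{taylor}
holds whenever $f$ and $f'$ are locally absolutely continuous, and its last term is integrable if
$\int|f''|\,d\nu=\E|f''(W)|<\infty$. Hence $\E[f(W)]-f(0)=b^{2}\E[f''(W)]$ for all such $f$.
Conversely, as noted in \cite{DGS}, any $X$ satisfying this equation for sines and cosines has
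$1-\varphi_{X}=b^{2}t^{2}\varphi_{X}$, so $\varphi_{X}=\varphi_{W}$.
\end{rem*}

\section{Random Sums}

Let $X_{1},X_{2},\ldots$ be independent with mean zero and variances $\sigma_{i}^{2}\in(0,\infty)$,
and put $S_{n}=X_{1}+\cdots+X_{n}$, with $S_{0}=0$. Let $N$ be a positive integer-valued random
variable, independent of the summands, with mean $\mu<\infty$. We assume that
\[ \sigma^{2}=\E[S_{N}^{2}]=\sum_{m=1}^{\infty}\sigma_{m}^{2}\,\Prob\{N\geq m\} \]
is finite, which is exactly what is needed to define a second index $M$ by
\[ \Prob\{M=m\}=\frac{\sigma_{m}^{2}}{\sigma^{2}}\,\Prob\{N\geq m\},\qquad m\geq1. \]
Choose any coupling of $N$ with $M$ and any coupling of each $X_{m}$ with $X_{m}^{L}$. We realize
the pairs $(N,M),(X_{1},X_{1}^{L}),(X_{2},X_{2}^{L}),\ldots$ independently of one another, which
does not affect the law of $S_{N}$.

The coupling in the next proof is that of Pike and Ren, who modeled it on \cite{PeRo}. We verify it
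with characteristic functions; see \cite{ShTs} for their use with the ordinary equilibrium
transformation.

\begin{thm}\label{sums}
In this setting, with $b=\sigma/\sqrt{2\mu}$,
\[ d_{BL}\left(\Law\left(\frac{S_{N}}{\sqrt{\mu}}\right),\Lap(0,b)\right)
\leq\frac{c_{b}}{\sqrt{\mu}}\left(\E\left|X_{M}-X_{M}^{L}\right|
+\sup_{i\geq1}\sigma_{i}\,\E\left[|N-M|^{\frac12}\right]\right), \]
where $c_{b}/\sqrt{\mu}\leq\mu^{-\frac12}+\sqrt{2}/\sigma$. The displayed bound holds for $d_{W}$ with
$2$ in place of $c_{b}$.
\end{thm}

\begin{proof}
Independence and \eqref{cf} give
\[ \varphi_{S_{m-1}}-\varphi_{S_{m}}=\varphi_{S_{m-1}}(1-\varphi_{X_{m}})
=\frac{\sigma_{m}^{2}t^{2}}{2}\,\varphi_{S_{m-1}+X_{m}^{L}}. \]
Summing over $m\leq n$ and averaging over the value $n$ of $N$, we get
\[ 1-\varphi_{S_{N}}
=\sum_{m=1}^{\infty}\Prob\{N\geq m\}\,\frac{\sigma_{m}^{2}t^{2}}{2}\,\varphi_{S_{m-1}+X_{m}^{L}}
=\frac{\sigma^{2}t^{2}}{2}\,\varphi_{S_{M-1}+X_{M}^{L}}, \]
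where the sums may be interchanged because $\sigma^{2}<\infty$. The variable $V=S_{N}/\sqrt{\mu}$
has mean zero and variance $2b^{2}$. Replacing $t$ by $t/\sqrt{\mu}$ and comparing with \eqref{cf},
we see that we can take $V^{L}=(S_{M-1}+X_{M}^{L})/\sqrt{\mu}$. Thus
\[ \sqrt{\mu}\,\left(V-V^{L}\right)=\left(X_{M}-X_{M}^{L}\right)+\left(S_{N}-S_{M}\right). \]
Given $(N,M)$, the second moment of $S_{N}-S_{M}$ is at most $|N-M|\sup_{i}\sigma_{i}^{2}$, so
$\E|S_{N}-S_{M}|\leq\sup_{i}\sigma_{i}\,\E[|N-M|^{\frac12}]$ by the Cauchy-Schwarz inequality. Now apply
Theorem \ref{coupling} to $V$.
\end{proof}

\begin{rem*}
This computation explains Theorem \ref{identity}. For two independent summands $X$ and $Y$ of equal
variance, it says that $2\Law\left((X+Y)^{L}\right)=\Law(X^{L})+\Law(X+Y^{L})$. The left side is
symmetric in $X$ and $Y$, so the right side is too. If $Y=W$ is Laplace, then $W^{L}$ has the law of
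$W$, and this symmetry is Theorem \ref{identity}. In other words, the identity expresses the fact
that $X+W=W+X$.
\end{rem*}

It remains to specialize to a geometric number of terms.

\begin{proof}[Proof of Theorem \ref{geometric}]
Here $\mu=1/p$ and $\sigma^{2}=2b^{2}/p$, so $\sigma/\sqrt{2\mu}=b$ and
$\Prob\{M=m\}=p(1-p)^{m-1}$. We may therefore take $M=N$ in Theorem \ref{sums}, which removes the
second term of the bound. For the first term, Lemma \ref{exist} gives
\[ \E\left|X_{m}-X_{m}^{L}\right|\leq\E|X_{m}|+\E\left|X_{m}^{L}\right|
\leq b\sqrt{2}+\frac{\rho}{6b^{2}} \]
for every $m$, and we average over the value $m$ of $M$.
\end{proof}

\end{document}
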